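# How many scalars fail to decouple in multi-Higgs doublet models, and how light they must be

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study models with any number of Higgs doublets, assuming boundedness from below and tree-level unitarity. If the potential has any stationary point besides the origin and the vacuum, a charged scalar must lie below $\sqrt{8\pi/3}\,v\simeq712$ GeV. If that point is neutral, as it is whenever a family or CP symmetry is spontaneously broken, three neutral scalars lie below the same mass. The constant is optimal for every number of doublets. For an exact symmetry, the breaking pattern alone forces a definite number of charged scalars below 872 GeV, however small some vacuum expectation values may be. Finally, for any set of allowed quadratic terms and any vacuum, we find the exact number of charged scalars that cannot decouple.

## 1 Introduction

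The gauge group of the Standard Model (SM) fixes the number of gauge bosons but leaves the number of scalar doublets free. The scalar found at the LHC [1,2] behaves as the SM predicts. In an $N$ Higgs doublet model (NHDM) this is automatic in the decoupling limit, where all other scalars are heavy [3,4]. One would like to know which models have such a limit and, when there is none, which states stay light.

Faro, Romão and Silva [5] showed that decoupling requires every quadratic term to be present. They had to exclude small vacuum expectation values (vevs), small mixing angles, and cancellations between heavy scales. They also asked whether an exactly symmetric NHDM decouples precisely when its vacuum is symmetric. Carrolo, Romão, Silva and Vazão [6] answered in the affirmative.

Spontaneous CP violation bounds all masses in the 2HDM [7,8]. Miró, Nebot and Queiroz [9] found that it keeps one charged and three neutral scalars at the electroweak scale for any $N$, and 3HDM examples were worked out in [10]. The general arguments of [6,9] give no numerical bound on the masses. Relating such bounds to unitarity was proposed as an open direction in [11].

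Numbers are known for two doublets. With an exact $\mathbb Z_2$ symmetry, Hořejší and Kladiva [12], extending [13], showed that every mass obeys the Lee–Quigg–Thacker bound [14] in the form $m\le712$ GeV. Recently, Camacho, Miró, Nebot and Tobarra [15] found that a second local minimum bounds the spectrum of the general 2HDM, numerically at about 1 TeV. Chowdhury, Mohan, Mondal and Samanta [16] obtained related limits for the type-II 2HDM with several stationary points.

In this article we prove three results for arbitrary $N$. Theorem 1 shows that the 712 GeV bound needs neither $N=2$ nor a symmetry: any second stationary point enforces it. Theorem 2 counts the light states required by a pattern of symmetry breaking, with a bound independent of the vevs. Theorem 3 gives the exact count for any pattern of soft breaking, without the exclusions of [5].

Section 2 contains the notation and the basic estimates, and section 3 the theorems. Examples follow in section 4, and CP violation is discussed in section 5. Section 6 examines the hypotheses and section 7 concludes. Two longer arguments are left for the appendices.

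## 2 Notation and first results

### 2.1 The scalar potential

Take $N\ge2$ doublets $\Phi_i$ of hypercharge $1/2$, and define $K_{ji}=\Phi_i^\dagger\Phi_j$. Up to gauge transformations, field configurations are the matrices $K\ge0$ of rank at most two. Rank two means that electric charge is broken. The potential is

$$V=Y_{ij}\,\Phi_i^\dagger\Phi_j+Z_{ij,kl}\,(\Phi_i^\dagger\Phi_j)(\Phi_k^\dagger\Phi_l)=\mathrm{tr}(YK)+Z[K,K].\tag{1}$$

Here $Z[A,B]=\mathrm{tr}\big(A\,Z(B)\big)$, with $Z(B)_{ij}=Z_{ij,kl}B_{lk}$, is a real symmetric form on Hermitian matrices. For $x,y\in\mathbb C^N$ we write

$$z(x,y)=Z[xx^\dagger,yy^\dagger],\qquad |x\wedge y|^2=|x|^2|y|^2-|x^\dagger y|^2 .$$

We assume throughout that the potential is bounded from below in the strong sense: $Z[K,K]>0$ for every nonzero configuration.

A configuration is stationary when $\big(Y+2Z(K)\big)K=0$. The vacuum is a neutral local minimum $K_v=\frac12\mathbf v\mathbf v^\dagger$, with $|\mathbf v|=v=246$ GeV. We set $\hat v=\mathbf v/v$ and $P=1-\hat v\hat v^\dagger$. The charged mass matrix obeys

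$$M_\pm^2=Y+Z(\mathbf v\mathbf v^\dagger)\ge0,\qquad M_\pm^2\mathbf v=0 .\tag{2}$$

Expanding eq. (1) about $K_v$ gives the exact relation (compare [17])

$$V(K)-V(K_v)=\mathrm{tr}(M_\pm^2K)+Z[K-K_v,K-K_v].$$

For neutral fields $(\mathbf v+x)/\sqrt2$, the neutral mass matrix is therefore the real quadratic form

$$M_0^2[x]=x^\dagger M_\pm^2x+\tfrac12Z[B,B],\qquad B=x\mathbf v^\dagger+\mathbf vx^\dagger .\tag{3}$$

We order the masses as $m_{\pm,1}\le\dots\le m_{\pm,N}$ and $m_{0,1}\le\dots\le m_{0,2N}$. The first entry of each list is a massless would-be Goldstone boson.

We will use the min–max principle repeatedly. If a mass form is at most $m^2$ on the unit vectors of a $k$-dimensional subspace, its $k$ lowest eigenvalues are at most $m^2$. Bounding Higgs masses with trial directions in this way is an old technique; see, for example, [18].

### 2.2 Unitarity in a plane of doublets

We require all eigenvalues of the high-energy $2\to2$ scalar scattering matrix to have modulus at most $8\pi$, and define

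$$\Lambda^2=\frac{8\pi}{3}v^2\simeq(712\ \text{GeV})^2 .\tag{4}$$

Let $\Pi\subset\mathbb C^N$ be a complex two-dimensional subspace, which we call a plane. Keeping only the doublets in $\Pi$ defines a 2HDM. Its scattering matrix is a diagonal block of the full Hermitian one, so it obeys the same bound.

We need only two channels of the general 2HDM [19]. Use an orthonormal basis of $\Pi$ and the standard couplings
$$(\lambda_1,\dots,\lambda_7)=2(Z_{11,11},Z_{22,22},Z_{11,22},Z_{12,21},Z_{12,12},Z_{11,12},Z_{22,12}).$$
The isosinglet made of two doublets has eigenvalue $a=\lambda_3-\lambda_4$. The isosinglets of zero hypercharge have the matrix

$$\begin{pmatrix}3\lambda_1&2\lambda_3+\lambda_4&3\lambda_6&3\lambda_6^*\\2\lambda_3+\lambda_4&3\lambda_2&3\lambda_7&3\lambda_7^*\\3\lambda_6^*&3\lambda_7^*&\lambda_3+2\lambda_4&3\lambda_5^*\\3\lambda_6&3\lambda_7&3\lambda_5&\lambda_3+2\lambda_4\end{pmatrix}.$$

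Acting on the column $(X_{11},X_{22},X_{21},X_{12})$, this matrix defines a symmetric form $S$ on the Hermitian matrices $X$ on $\Pi$. Comparing coefficients gives

$$6Z[X,X]=S[X,X]+2a\det X .\tag{5}$$

Unitarity states that $|a|\le8\pi$ and $|S[X,X']|\le8\pi\sqrt{\mathrm{tr}X^2\,\mathrm{tr}X'^2}$.

Since $\det(xx^\dagger+yy^\dagger)=|x\wedge y|^2$, eq. (5) implies, for unit vectors $x,y\in\Pi$,

$$\Big|z(x,y)-\frac a6|x\wedge y|^2\Big|\le\frac{4\pi}3 .\tag{6}$$

Any two vectors lie in some plane. Hence, for all unit $x,y\in\mathbb C^N$,

$$z(x,x)\le\frac{4\pi}3,\qquad|z(x,y)|\le\frac{8\pi}3,\qquad-\Lambda^2\le Z(\mathbf v\mathbf v^\dagger)\le\Lambda^2 .\tag{7}$$

Now take a unit vector $x$ and a plane containing $x$ and $\mathbf v$, and put $b=|x\wedge\hat v|^2$. The matrix $B$ of eq. (3) has $\det B=-v^2b$ and $\mathrm{tr}B^2\le v^2(4-2b)$. Thus eq. (5) gives

$$\Big|\tfrac12Z[B,B]+\frac a6v^2b\Big|\le\Lambda^2\Big(1-\frac b2\Big).\tag{8}$$

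In particular $|M_0^2[x]-x^\dagger M_\pm^2x|\le\Lambda^2$. The min–max principle then yields a quantitative form of the observation in [5] that neutral and charged scalars decouple together.

**Theorem 0:** *Both $m_{0,2k-1}^2$ and $m_{0,2k}^2$ lie within $\Lambda^2$ of $m_{\pm,k}^2$.*

### 2.3 The plane of two stationary points

Let $\frac12ww^\dagger$ be a neutral stationary point other than $0$ and $K_v$. The potential has only one nonzero stationary point on the ray through $K_v$, so $w$ and $\mathbf v$ span a plane $\Pi$. Because $M_\pm^2\mathbf v=0$, there is a number $\zeta\ge0$ such that

$$x^\dagger M_\pm^2x=\zeta\,|x\wedge\mathbf v|^2\qquad\text{for all }x\in\Pi .\tag{9}$$

The matrix $D=ww^\dagger-\mathbf v\mathbf v^\dagger$ has one positive and one negative eigenvalue on $\Pi$.

**Lemma:** *If $D=ff^\dagger-ee^\dagger$ with $f,e\in\Pi$, not necessarily orthogonal, then*

$$\zeta\le\frac{z(f,e)}{|f\wedge e|^2}.\tag{10}$$

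The proof uses nonunitary changes of basis, in the spirit of Ivanov's treatment of the 2HDM [20]. The matrix relating $(w,\mathbf v)$ to $(f,e)$ preserves $\mathrm{diag}(1,-1)$. After rephasing the four vectors, it is a real boost:

$$f=cw-s\mathbf v,\qquad e=c\mathbf v-sw,\qquad c^2-s^2=1 .$$

In particular $|f\wedge e|=|w\wedge\mathbf v|$. With $\mu=w^\dagger M_\pm^2w$, we have $f^\dagger M_\pm^2f=c^2\mu$ and $e^\dagger M_\pm^2e=s^2\mu$.

Stationarity at $w$ says that $M'=M_\pm^2+Z(D)$ annihilates $w$. Hence $c^2f^\dagger M'f=s^2e^\dagger M'e$, that is,

$$c^2\big[c^2\mu+z(f,f)-z(f,e)\big]=s^2\big[s^2\mu+z(f,e)-z(e,e)\big].$$

Solving for $\mu$,

$$\mu=z(f,e)-\frac{c^2z(f,f)+s^2z(e,e)}{c^2+s^2}\le z(f,e),$$

where the last step uses boundedness from below. Since $\mu=\zeta|w\wedge\mathbf v|^2$, eq. (10) follows.

The right-hand side of eq. (10) does not depend on the lengths of $f$ and $e$. For this reason our bounds will survive when $w$ is very close to $\mathbf v$, or very far from it.

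## 3 Decoupling or nondecoupling

### 3.1 NHDM → SM: a second stationary point

Our main result is the following.

**Theorem 1:** *Suppose that the potential has a stationary point other than $K=0$ and $K=K_v$. Then*

$$m_{\pm,2}\le\Lambda .$$

*If that point is neutral, then also $m_{0,4}\le\Lambda$, so that three physical neutral scalars obey the same bound. For every $N\ge2$, neither bound can be lowered.*

Consider first a neutral stationary point. In the Lemma, choose $f$ and $e$ along the orthogonal eigenvectors of $D$. Eqs. (6) and (10) give $\zeta\le4\pi/3+a/6$. For every unit $x\in\Pi$, therefore,

$$x^\dagger M_\pm^2x\le\frac{\Lambda^2}2b+\frac a6v^2b\le\Lambda^2 .\tag{11}$$

When we add eq. (8) to the first inequality in eq. (11), the terms in $a$ cancel and leave $M_0^2[x]\le\Lambda^2$. The plane has complex dimension two and real dimension four, so both bounds follow from the min–max principle. Charge-breaking stationary points are treated in appendix A.

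To see that $\Lambda$ is optimal, we add inert doublets to a $\mathbb Z_2$ 2HDM near an extremal point of the kind studied in [12]:

$$V=\kappa\big[K_{11}K_{22}-(\mathrm{Re}\,K_{12})^2\big]+\epsilon\sum_{i=1,2}\Big(K_{ii}-\frac{v^2}4\Big)^2+\sum_{k\ge3}\big(tK_{kk}+\epsilon K_{kk}^2\big),\tag{12}$$

with $\kappa,\epsilon>0$ and $t>\Lambda^2$. The global minima are $\mathbf v=(v,\pm v,0,\dots,0)/\sqrt2$.

Here $\lambda_1=\lambda_2=2\epsilon$, $\lambda_3=\kappa$ and $\lambda_4=\lambda_5=-\kappa/2$. Over all channels, the scattering eigenvalue of largest modulus is $6\epsilon+3\kappa/2$, and we set it equal to $8\pi$. Two neutral scalars then have squared mass $\epsilon v^2$. The third neutral scalar and the lightest charged scalar have

$$m^2=\tfrac12\kappa v^2=\Lambda^2-2\epsilon v^2 .$$

Letting $\epsilon\to0$ completes the proof. Even with $\epsilon v^2=(125\ \text{GeV})^2$, this example reaches 690 GeV.

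Theorem 1 has two immediate uses.

- If a family or CP symmetry is spontaneously broken, the image of the vacuum is a second neutral stationary point. One charged and three neutral scalars then lie below 712 GeV, however weak the breaking.
- If all physical charged scalars are heavier than 712 GeV, the vacuum is the unique global minimum. Indeed, a global minimum exists, is stationary, and is not the origin because $V(K_v)<0$. No search for competing neutral or charge-breaking minima is needed.

### 3.2 Partial decoupling: exact symmetries

Let $G$ be a group of unitary or antiunitary maps of $\mathbb C^N$ that leave the potential invariant. The antiunitary ones are generalized CP transformations. By the stabilizer of a nonzero vector we mean the subgroup that maps it to a multiple of itself, since a phase can be undone by hypercharge. The unbroken group $H$ is the stabilizer of $\mathbf v$. Define

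$$n(G,H)=\min\big\{\dim W:\ W\subset\mathbb C^N\text{ is $G$-invariant and contains a vector with stabilizer }H\big\}.\tag{13}$$

This number depends only on the representation and on the breaking pattern.

**Theorem 2:** *If the vacuum breaks $G$ to $H$, and $n=n(G,H)$, then*

$$m_{\pm,n}\le\sqrt{3/2}\,\Lambda\simeq872\ \text{GeV},\qquad m_{0,2n}\le\sqrt2\,\Lambda\simeq1007\ \text{GeV}.\tag{14}$$

*Thus at least $n-1$ charged and $2n-1$ neutral physical scalars are light. The count is optimal: there are $G$-invariant potentials with this pattern in which all other scalars are arbitrarily heavy.*

We first show that, in the plane $\Pi$ of section 2.3,

$$x^\dagger Yx\le\tfrac12\Lambda^2\qquad\text{for every unit }x\in\Pi .\tag{15}$$

For $x\propto\mathbf v$ the left side is negative. Otherwise, $T=xx^\dagger+\hat v\hat v^\dagger$ is positive definite on $\Pi$, with $\det T=b$. Diagonalizing $T^{-1/2}DT^{-1/2}$ gives vectors $f,e$ and numbers $p,q>0$ with

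$$T=ff^\dagger+ee^\dagger,\qquad D=p\,ff^\dagger-q\,ee^\dagger .$$

Then $|f\wedge e|^2=b$. The Lemma, applied to $\sqrt p\,f$ and $\sqrt q\,e$, and boundedness from below give

$$\zeta b\le z(f,e)\le\tfrac12Z[T,T]=z(x,\hat v)+\tfrac12\big[z(x,x)+z(\hat v,\hat v)\big].$$

By eqs. (2) and (9), $x^\dagger Yx=v^2[\zeta b-z(x,\hat v)]$. Eq. (15) now follows from eq. (7).

Next, let $L$ be the span of the eigenvectors of $Y$ with eigenvalue at most $\Lambda^2/2$. Every $g\in G$ commutes with $Y$, and hence with the orthogonal projection onto $L$. The projection $\mathbf v_L$ of the vev is nonzero, because $\mathbf v^\dagger Y\mathbf v<0$. Its stabilizer contains $H$.

Suppose that some $g\notin H$ obeyed $g\mathbf v_L=\eta\mathbf v_L$. Then $w=g\mathbf v$ would be a second stationary point, and $w-\eta\mathbf v$ would be a nonzero vector of $\Pi$ orthogonal to $L$. This contradicts eq. (15). So the stabilizer of $\mathbf v_L$ is exactly $H$, and $\dim L\ge n$.

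For unit $x\in L$, eq. (7) gives $x^\dagger M_\pm^2x\le\frac12\Lambda^2+\Lambda^2$. In the neutral sector, the terms in $a$ cancel between eqs. (6) and (8), leaving

$$M_0^2[x]\le x^\dagger Yx+\tfrac12\Lambda^2+\Lambda^2\le2\Lambda^2 .$$

This proves eq. (14).

For optimality, take a subspace $W$ attaining the minimum in eq. (13), and let $Q$ project onto $W^\perp$. For small $\epsilon>0$ and any $t>0$, the potential

$$V=\epsilon\big(\mathrm{tr}K-v^2/2\big)^2+\epsilon\big[(\mathrm{tr}K)^2-\mathrm{tr}K^2\big]+t\,\mathrm{tr}(QK)\tag{16}$$

is $G$-invariant and satisfies our assumptions. Every vector of length $v$ in $W$ is a global minimum, including one with stabilizer $H$. The $N-n$ doublets in $W^\perp$ have squared masses of at least $t$.

### 3.3 Partial decoupling: arbitrary soft breaking

We now let $Y$ range over an arbitrary real vector space $\mathcal Y$ of Hermitian matrices. This covers exact symmetries, complete soft breaking, and every intermediate choice. The quartic couplings may be restricted in any way. Let $\mathcal Y^\perp$ be the Hermitian matrices $X$ with $\mathrm{tr}(XY)=0$ for all $Y\in\mathcal Y$, and define

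$$r=\max\big\{\mathrm{rank}(PXP):\ X\in\mathcal Y^\perp,\ PXP\ge0\big\}.\tag{17}$$

**Theorem 3:** *At fixed $\mathbf v$, exactly $r$ physical charged scalars fail to decouple, in the following sense.*

*a) Let $X$ attain the maximum in eq. (17). Let $\xi_1\ge\dots\ge\xi_r>0$ be the nonzero eigenvalues of $PXP$, and $\|X\|_1$ the sum of the moduli of the eigenvalues of $X$. Then*

$$m_{\pm,k+1}^2\le\frac{\|X\|_1}{\xi_k}\,\Lambda^2,\qquad k=1,\dots,r .\tag{18}$$

*b) Start from any potential of the model whose vacuum $\mathbf v$ has no massless physical scalar. By changing only $Y$ within $\mathcal Y$, the other $N-1-r$ charged masses can be made arbitrarily large simultaneously, while $\mathbf v$ remains a local minimum.*

To prove a), note that $Y$ drops out of $\mathrm{tr}(XM_\pm^2)$. By eqs. (2) and (7),

$$\mathrm{tr}\big(PXP\,M_\pm^2\big)=\mathrm{tr}\big(X\,Z(\mathbf v\mathbf v^\dagger)\big)\le\|X\|_1\Lambda^2 .$$

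The left side is at least $\xi_k$ times the trace of $M_\pm^2$ over the $k$ leading eigenvectors of $PXP$. Since $M_\pm^2\ge0$, that trace bounds $M_\pm^2$ on the span of those eigenvectors and $\mathbf v$. This span has dimension $k+1$, which gives eq. (18).

Part b) is proved in appendix B, where we also treat global minima. By Theorem 0, the corresponding number of light physical neutral scalars is $2r+1$.

In practice one finds $r$ with the help of

$$\mathcal Y_v=\{A\in\mathcal Y:\ A\mathbf v=0\}.$$

If $A\in\mathcal Y_v$ and $A\ge0$, then $\mathrm{tr}(A\,PXP)=0$ forces the ranges of $A$ and $PXP$ to be orthogonal. For any such $A$, and any $X$ allowed in eq. (17),

$$\mathrm{rank}(PXP)\le r\le N-1-\mathrm{rank}\,A .\tag{19}$$

When the two ends agree, the decoupling is achieved simply by $Y\to Y+tA$ with $t\to\infty$. This adds to $V$ a nonnegative term that vanishes at the vacuum, so a local or global minimum remains one.

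## 4 Simple examples

### 4.1 Exact symmetries

Let $\mathcal Y$ consist of all $G$-invariant matrices, and let $W$ be the complex span of the orbit $G\mathbf v$. Let $\rho$ be the average of $(g\mathbf v)(g\mathbf v)^\dagger$ over the closure of $G$. Its range is $W$. In eq. (19), take $X=\rho-\mathbf v\mathbf v^\dagger$ and let $A$ be the projector onto $W^\perp$. We find

$$r=\dim\mathrm{span}(G\mathbf v)-1 .\tag{20}$$

The theorem of [6] is the case $r=0$.

One always has $n(G,H)\le r+1$. The inequality can be strict, because Theorem 2 also lets the vevs move as the masses grow. This accounts for a difference between two 3HDMs noticed in [5]. With three nonzero vevs, both the $\mathbb Z_3$ and the $\mathbb Z_2\times\mathbb Z_2$ models have $r=2$.

- Two doublets suffice to break $\mathbb Z_3$, so $n=2$. This leaves room for one charged scalar to become heavy as a vev tends to zero.
- Three doublets are needed to break $\mathbb Z_2\times\mathbb Z_2$ completely, so $n=3$. Both charged scalars stay below 872 GeV.

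More generally, let $G$ be an Abelian group of unitary matrices, and suppose that $G/H$ is finite and needs $k$ generators. Take a vector with stabilizer $H$ in an invariant space of dimension $n$, and expand it in joint eigenvectors. The relative phases of its components embed $G/H$ in $U(1)^{n-1}$, so $n\ge k+1$. Hence *at least $k$ charged scalars lie below 872 GeV*, however many doublets are added.

Non-Abelian groups are handled in the same way. In an $A_4$ model with any number of singlets and triplets, the $\mathbb Z_2\times\mathbb Z_2$ subgroup acts trivially on the singlets. A vacuum that breaks this subgroup therefore has $n\ge3$.

### 4.2 How many soft terms are needed

Consider an Abelian symmetry under which all doublets have different charges, so that all diagonal $Y_{ii}$ are free. Draw a graph whose vertices are the doublets with nonzero vev. Join $i$ and $j$ when a complex soft term $Y_{ij}$ is allowed. If the graph has $\gamma$ connected components, then

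$$r=\gamma-1 .\tag{21}$$

To see this, let $\mathbf v_C$ be the part of $\mathbf v$ in the component $C$. Let $u_i$ be the basis vectors, and put $d_{ij}=v_j^*u_i-v_i^*u_j$. In eq. (19), take

$$X=\sum_C\mathbf v_C\mathbf v_C^\dagger-\mathbf v\mathbf v^\dagger,\qquad A=\sum_{\text{edges}}d_{ij}d_{ij}^\dagger+\sum_{i:\,v_i=0}u_iu_i^\dagger .$$

The matrix $X$ has entries only between different components, and $PXP\ge0$ has rank $\gamma-1$. The kernel of $A$ is spanned by the $\gamma$ vectors $\mathbf v_C$. This proves eq. (21). For real vevs, the same proof works with real soft terms.

With all vevs nonzero, complete decoupling at fixed $\mathbf v$ is thus possible if and only if the graph is connected. *The minimum number of soft terms is $N-1$, out of the $N(N-1)/2$ available.*

For instance, take the $\mathbb Z_2\times\mathbb Z_2$ 3HDM with equal vevs and $Y_{13}=0$, and add to $Y$ the matrix

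$$t\begin{pmatrix}1&-1&0\\-1&3&-2\\0&-2&2\end{pmatrix}.$$

The charged squared masses grow as $(3\pm\sqrt3)\,t$. This does not contradict [5], whose first theorem assumes equal heavy masses and whose second sets aside masses that grow in proportion.

Eq. (18) also says how small a vev must be to evade the count. Suppose that the doublets with nonzero vev split into two sets with no soft term between them, and write $\mathbf v=\mathbf v_I+\mathbf v_J$. The matrix $X=-\mathbf v_I\mathbf v_J^\dagger-\mathbf v_J\mathbf v_I^\dagger$ has $\|X\|_1=2|\mathbf v_I||\mathbf v_J|$ and $\xi_1=2|\mathbf v_I|^2|\mathbf v_J|^2/v^2$. The proof of eq. (18) applies to it unchanged, and gives

$$m_{\pm,2}^2\le\Lambda^2\,\frac{v^2}{|\mathbf v_I||\mathbf v_J|}.\tag{22}$$

## 5 A note on CP violation

For a real potential with a CP-violating vacuum, the orbit spans the plane of $\mathbf v$ and $\mathbf v^*$, so eq. (20) gives $r=1$. This is the count found in [9], where it was recognized that the conjugate vacuum supplies the light direction. Theorem 1 places those states below 712 GeV. It does so for any $N$, for arbitrarily small phases, and for generalized CP symmetries as well.

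When some real soft terms are absent, counting parameters does not determine the answer. Take a real 4HDM with $Y_{13}=Y_{24}=0$. It has eight quadratic parameters and seven stationarity conditions.

For $\mathbf v=\frac v2(1,i,-1,-i)$, the equation $A\mathbf v=0$ forces all $A_{jj}$ to vanish. Then $P$ is orthogonal to $\mathcal Y_v$, so by eq. (B1) it has the form $PXP$ with $X\in\mathcal Y^\perp$. Hence $r=3$, and no scalar decouples.

For $\mathbf v=\frac v2(1,e^{i\pi/4},i,e^{3i\pi/4})$, the space $\mathcal Y_v$ contains the matrix with

$$A_{jj}=2,\qquad A_{12}=A_{23}=A_{34}=-A_{14}=-\sqrt2 .$$

Its eigenvalues are $0,0,4,4$. With $X=\mathbf v^*\mathbf v^T-\mathbf v\mathbf v^\dagger$, eq. (19) gives $r=1$. In the same model, two doublets can now decouple.

## 6 On the hypotheses of the theorems

All our statements hold at tree level, for scalar sectors made only of doublets. They do not cover symmetries broken by a large singlet vev. If the unitarity limit $8\pi$ is replaced by another value, all bounds on squared masses scale in proportion.

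The constant in Theorem 1 is optimal. In Theorem 2 the count is optimal, but we do not claim that the two constants are. Moreover, the potential (16) has an accidental $U(n)$ symmetry. Requiring a spectrum without Goldstone or pseudo-Goldstone bosons may force additional states to be light in a specific model.

The bound in Theorem 3 depends on the vevs, and this cannot be avoided. Every 2HDM can be written with $Y$ diagonal, which gives $r=1$ when both vevs are nonzero. The general 2HDM nevertheless decouples, and in that basis it does so by sending one vev to zero [15], as eq. (22) requires.

## 7 Conclusions

We have turned nondecoupling in the NHDM into explicit mass bounds and an exact count. A second stationary point of any kind implies a charged scalar below 712 GeV, and this value cannot be improved. A spontaneously broken symmetry keeps light enough doublets to reproduce its whole breaking pattern, with charged masses below 872 GeV. For any choice of soft terms, eq. (17) gives the number of nondecoupling charged scalars at a given vacuum.

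Excluding charged scalars up to 712 GeV would therefore rule out, at tree level, every spontaneously broken family or CP symmetry in a perturbative potential of doublets. It would also show that the vacuum of such a potential is its global minimum.

## Appendix A: Charge-breaking stationary points

Let $K$ be stationary and of rank two. Put

$$\sigma=v^2/2,\qquad\Delta=K-\sigma\hat v\hat v^\dagger,\qquad M'=M_\pm^2+2Z(\Delta),$$

so that $M'K=0$.

**The spectrum of $\Delta$.** We have $-\sigma\hat v\hat v^\dagger\le\Delta\le K$ and $P\Delta P=PKP\ne0$. So $\Delta$ has one or two positive eigenvalues and at most one negative eigenvalue.

If $\Delta\ge0$, then $\hat v$ lies in the range of $K$, and $M'\Delta=0$. But $\Delta$ is then itself a nonzero field configuration, so $\mathrm{tr}(M'\Delta)=\mathrm{tr}(M_\pm^2\Delta)+2Z[\Delta,\Delta]>0$, a contradiction. Therefore

$$\Delta=\Delta_+-q\,ee^\dagger,\qquad\Delta_+=\sum_ip_if_if_i^\dagger,$$

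with orthonormal $e,f_i$ and $q,p_i>0$. Define

$$p=\sum_ip_i,\qquad x_i=|f_i^\dagger\hat v|^2,\qquad x_e=|e^\dagger\hat v|^2,\qquad\alpha=\frac{x_e}q,\qquad\beta=\sum_i\frac{x_i}{p_i}.$$

**Consequences of $K\ge0$.** For $y\perp e$, the inequality $|e^\dagger Ky|^2\le(e^\dagger Ke)(y^\dagger Ky)$ reduces to

$$\sigma|\hat v^\dagger y|^2\le(\sigma\alpha-1)\,y^\dagger\Delta y .$$

Taking $y\in\ker\Delta$ shows that $\hat v\perp\ker\Delta$. Taking $y=\sum_if_i(f_i^\dagger\hat v)/p_i$, for which $\hat v^\dagger y=y^\dagger\Delta y=\beta$, gives $\sigma\beta\le\sigma\alpha-1$. When $\beta=0$, this last inequality is just $e^\dagger Ke\ge0$. Thus

$$x_e+\sum_ix_i=1,\qquad\alpha-\beta\ge1/\sigma .\tag{A1}$$

**Consequences of stationarity.** Apply $M'\Delta=-\sigma M'\hat v\hat v^\dagger$ to the eigenvectors of $\Delta$. With $\mu'=\hat v^\dagger M'\hat v$, we find

$$f_i^\dagger M'f_i=\frac{\sigma^2\mu'x_i}{p_i^2},\qquad e^\dagger M'e=\frac{\sigma^2\mu'x_e}{q^2}.$$

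Hence $C=\alpha\Delta_+-\beta q\,ee^\dagger$ satisfies $\mathrm{tr}(M'C)=0$. Using $Z[\Delta_+,\Delta_+]\ge0$, $z(e,e)\ge0$ and eq. (7),

$$\mathrm{tr}(M_\pm^2C)=-2Z[\Delta,C]\le2(\alpha+\beta)\,q\sum_ip_i\,z(f_i,e)\le\frac{(\alpha+\beta)\,pq}{\sigma}\,\Lambda^2 .\tag{A2}$$

**The mass bound.** We have $PCP=\beta PKP+(\alpha-\beta)P\Delta_+P\ge0$, so $\mathrm{tr}(M_\pm^2C)\ge m_{\pm,2}^2\,\mathrm{tr}(PC)$. Now use eq. (A1), together with $1-x_i\ge x_e=q\alpha$ and $\sum_ix_i\le p\beta$:

$$\mathrm{tr}(PC)=\alpha\sum_ip_i(1-x_i)-\beta q\sum_ix_i\ge pq\,(\alpha^2-\beta^2)\ge\frac{(\alpha+\beta)\,pq}{\sigma}>0 .$$

Comparison with eq. (A2) gives $m_{\pm,2}^2\le\Lambda^2$.

## Appendix B: Making the remaining scalars heavy

The construction uses facial reduction, a method from convex optimization due to Borwein and Wolkowicz [21].

Regard $\mathcal Y_v$ as a space of Hermitian matrices on $E_0=\mathbf v^\perp$. A Hermitian matrix on $E_0$ is orthogonal to all $PXP$ with $X\in\mathcal Y^\perp$ exactly when it belongs to $\mathcal Y$. So, among Hermitian matrices on $E_0$,

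$$\mathcal Y_v^\perp=P\,\mathcal Y^\perp P .\tag{B1}$$

**A chain of subspaces.** Given $E_j$, look for $A_{j+1}\in\mathcal Y_v$ whose quadratic form, restricted to $E_j$, is nonnegative and nonzero. If there is one, let $E_{j+1}\subset E_j$ be the null space of that restricted form. The dimension drops at each step, so the chain ends at some $E_\ell$.

Suppose that $E_\ell\ne0$. The restrictions of $\mathcal Y_v$ to $E_\ell$ form a subspace disjoint from the compact convex set of nonnegative matrices with unit trace. A separating hyperplane gives a positive definite matrix on $E_\ell$ orthogonal to that subspace. Extend it by zero and use eq. (B1). We conclude that $\dim E_\ell\le r$, which also holds if $E_\ell=0$.

**Large masses.** Let $Q_j$ project onto the orthogonal complement of $E_j$ in $E_0$. We claim that, for every $j$ and all $t,\epsilon>0$, some $A\in\mathcal Y_v$ obeys

$$A\ge tQ_j-\epsilon P .\tag{B2}$$

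For $j=0$, take $A=0$. For the inductive step, rescale $A_{j+1}$ so that its restriction to $E_j$ is at least $t(Q_{j+1}-Q_j)$, and let $R$ be its operator norm. Write $x\in E_0$ as $x_1+x_2$, with $x_1=Q_jx$ and $x_2\in E_j$. Since $2R|x_1||x_2|\le\frac\epsilon2|x_2|^2+\frac{2R^2}\epsilon|x_1|^2$,

$$A_{j+1}\ge t(Q_{j+1}-Q_j)-\frac\epsilon2P-\Big(R+\frac{2R^2}\epsilon\Big)Q_j .$$

Add the matrix provided by the inductive hypothesis for the parameters $t+R+2R^2/\epsilon$ and $\epsilon/2$. The sum obeys eq. (B2) for $j+1$.

Now take $j=\ell$, choose $\epsilon$ below every physical squared mass of the starting potential, and replace $Y$ by $Y+A$. Stationarity is preserved, because $A\mathbf v=0$. Both mass forms change by $x^\dagger Ax\ge t|Q_\ell x|^2-\epsilon|Px|^2$. All physical squared masses therefore stay positive, and the new charged mass matrix is at least $tQ_\ell$. Since $\mathrm{rank}\,Q_\ell\ge N-1-r$ and $t$ is arbitrary, Theorem 3b) follows.

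**Global minima.** Suppose that the starting vacuum is a global minimum. Suppose also that every other global minimum is its image under a symmetry of the potential that leaves all of $\mathcal Y$ invariant. Let $Q$ project onto the orthogonal complement of the span of $\mathbf v$ and its images. The matrix $A$ annihilates that span, so $A\ge-\epsilon Q$.

The starting potential obeys $V-V_{\min}\ge\delta\,\mathrm{tr}(QK)$ for some $\delta>0$. This holds near the minima because no physical scalar is massless, at large fields by quartic growth, and elsewhere by compactness. With $\epsilon<\delta$, the vacuum remains a global minimum for every $t$.
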